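\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\Box$\bigskip}

\begin{document}

\title{On the Chromatic Number of the Kneser Graph\\ of Multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Lov\'asz--Kneser theorem for the $k$-triangulations of a convex
$n$-gon. Join two $k$-triangulations when they share no diagonal of order
greater than $k$. We show that the resulting graph has chromatic number
$n-4k+2$ for all $n\geq 4k$. The case $k=1$ is a recent theorem of Molnar,
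Pohoata, Zheng and Zhu. We also find the chromatic number under every
rotational symmetry, and show that the least number of such diagonals that
block all $k$-triangulations is $n-2k$.
\end{abstract}

\section{Introduction}

This paper deals with graphs drawn by straight segments on the vertices of a
convex $n$-gon. We label the vertices cyclically by $V=\mathbb{Z}_n$. The
\emph{order} of an edge $[i,i+j]$, $0<j<n$, is $\min(j,n-j)$, and two edges
\emph{cross} if they have a common interior point.

\begin{definition}
A $k$-triangulation is an inclusion-maximal set of edges that does not contain
$k+1$ pairwise crossing edges.
\end{definition}

For $k=1$ these are the ordinary triangulations. The general notion goes back
to Capoyleas and Pach~\cite{CP}, and an account of the theory is given by
Pilaud and Santos~\cite{PS}. An edge of order at most $k$ is never one of
$k+1$ pairwise crossing edges, so it belongs to every $k$-triangulation. The
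other edges are called \emph{relevant}.

\begin{definition}
The Kneser graph $G_{n,k}$ has the $k$-triangulations of the $n$-gon as its
vertices. Two of them are adjacent if they have no relevant edge in common.
\end{definition}

Lov\'asz~\cite{Lovasz} proved that the disjointness graph of the $s$-subsets of
an $N$-set, $N\geq 2s$, has chromatic number $N-2s+2$. We consider the
corresponding problem for multitriangulations.

\begin{question}\label{Q}
What is the chromatic number of $G_{n,k}$?
\end{question}

Molnar, Pohoata, Zheng and Zhu~\cite{MPZZ} showed that $\chi(G_{n,1})=n-2$.
They give a geometric condition under which the Kneser graph of a
$d$-dimensional polytope needs $d+1$ colors, and verify it for the
associahedron. To our knowledge, the question has not been answered for any
$k\geq 2$. The polytope criterion does not carry over. No polytopal
realization of the multiassociahedron is available for general $k$
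(see~\cite{CS}). Moreover, its dimension would be $d=k(n-2k-1)$, and for
$k\geq 2$ a simple coloring uses fewer than $d+1$ colors.

\bigskip

\noindent We answer Question~\ref{Q} for all $n$ and $k$.\footnote{For
$n\leq 2k+1$ there are no relevant edges. For $n=2k+2$ a $k$-triangulation
omits exactly one of the $k+1$ long diagonals, and the formulas of
Theorems~\ref{Thm:Main} and~\ref{Thm:Block} are immediate.}

\begin{theorem}\label{Thm:Main}
For all $k\geq 1$ and $n\geq 2k+3$,
\[
\chi(G_{n,k})=\max(1,\;n-4k+2).
\]
\end{theorem}

The largest clique in $G_{n,k}$ has only $\lfloor n/2k\rfloor$ vertices
(Corollary~\ref{Cor:Clique}). For example, $G_{6k-1,k}$ is triangle-free and
has chromatic number $2k+1$.

Theorem~\ref{Thm:Main} is the case $q=1$ of a statement about symmetric
$k$-triangulations. For a divisor $q$ of $n$, call a set of vertices or of
edges \emph{$q$-symmetric} if it is invariant under $i\mapsto i+n/q$. Let
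$G_{n,k}^{q}$ be the subgraph of $G_{n,k}$ induced by the $q$-symmetric
$k$-triangulations.

\begin{theorem}\label{Thm:Sym}
Let $n\geq 2k+3$, let $q$ divide $n$, and suppose that a $q$-symmetric
$k$-triangulation exists. Then
\[
\chi(G^{q}_{n,k})=\max\Big(1,\;\frac nq-2\Big\lceil\frac{2k}{q}\Big\rceil+2\Big).
\]
\end{theorem}

The case $q=2$ covers the type $B$ multitriangulations of Soll and
Welker~\cite{SW}, which for $k=1$ are the vertices of the cyclohedron.

\medskip

\noindent The proof rests on a construction that attaches a $k$-triangulation
to every set of at least $2k$ vertices, in such a way that sets which
alternate often enough receive adjacent $k$-triangulations. It uses no
polytope, and so it also gives a short new proof of the case $k=1$.

\medskip

\noindent The same construction solves the associated Tur\'an-type problem. A
\emph{blocker} is a smallest set of relevant edges that meets every
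$k$-triangulation.

\begin{theorem}\label{Thm:Block}
For all $k\geq 1$ and $n\geq 2k+3$, a blocker has exactly $n-2k$ edges.
\end{theorem}

For $k=1$ this value is known, and Keller and Stein~\cite{KS} describe all the
blockers. We do not give such a description for $k\geq 2$.

\section{Preliminaries}

This section collects the known facts that we need, and then develops the
class of $k$-triangulations on which all our lower bounds are based.

\subsection{Definitions and Observations}

For distinct $u,v\in V$, the \emph{arc} $(u,v)$ is the set
$\{u+1,u+2,\ldots,v-1\}$. The \emph{ears} are the edges $e_i=[i,i+k+1]$,
$i\in\mathbb{Z}_n$. For $n\geq 2k+3$ they are $n$ distinct relevant edges.

Each subset $Y\subseteq V$ is itself in convex position, so we may speak of
the $k$-triangulations of $Y$. An edge with both ends in $Y$ is
\emph{relevant in $Y$} if each of its two arcs contains at least $k$ points of
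$Y$.

\begin{theorem}[see {\cite[Theorem~1.2 and Section~6]{PS}}]\label{Thm:Known}
\mbox{}
\begin{enumerate}
\item[(a)] {\rm (\cite{CP,DKM,Nak})} Every $k$-triangulation of a set of
$m\geq 2k+1$ points has exactly $k(2m-2k-1)$ edges.
\item[(b)] {\rm (\cite{Nak})} If $n\geq 2k+3$, every $k$-triangulation of $V$
contains at least $2k$ ears.
\end{enumerate}
\end{theorem}

On $2k$ or $2k+1$ points the only $k$-triangulation is the complete graph. In
particular, (a) holds for $m=2k$ as well. It also follows from (a) that a set
of at least $k(2m-2k-1)$ edges with no $k+1$ pairwise crossing edges is a
$k$-triangulation.

The next observation lists the possible symmetries. It is not needed for
Theorem~\ref{Thm:Main}.

\begin{observation}\label{Obs:q}
If $n\geq 2k+3$ and a $q$-symmetric $k$-triangulation $T$ exists, then $q$
divides $2k$ or $2k+1$. Hence $q\lceil 2k/q\rceil\in\{2k,2k+1\}$.
\end{observation}

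\begin{proof}
A \emph{$k$-star} consists of $2k+1$ vertices $v_0,\ldots,v_{2k}$ in cyclic
order and the edges $[v_i,v_{i+k}]$. By~\cite[Theorems~1.4 and~3.5]{PS}, $T$
contains exactly $n-2k$ $k$-stars, and any two of them have a unique common
bisector, that is, a unique edge of the complete graph that splits an angle of
each.

The rotation group of order $q$ permutes these stars. If it acts freely, then
$q$ divides $n-2k$, and hence $2k$. Otherwise some rotation $g\neq 1$ fixes a
star. The order of $g$ divides $2k+1$, so it is odd and $g$ fixes no edge.
Therefore $g$ fixes no second star. As the group is abelian, all of it fixes
this star, and so $q$ divides $2k+1$.
\end{proof}

\subsection{Fan Extensions}

\begin{definition}
Let $Y\subseteq V$. A vertex $y\in Y$ \textbf{reaches} a vertex $v\neq y$ with
respect to $Y$ if $|(y,v)\cap Y|\leq k-1$. We write $\Phi(Y)$ for the set of
all edges $[y,v]$ such that $y\in Y$ reaches $v$.

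If $|Y|\geq 2k$ and $S$ is a $k$-triangulation of $Y$, the \textbf{fan
extension} of $S$ to $V$ is
\[
T(Y,S)=S\;\cup\;\Phi(Y)\;\cup\;\{\text{edges of order at most }k\}.
\]
\end{definition}

Thus each point of $Y$ sends a fan of edges forward, as far as the $k$-th next
point of $Y$. Two examples appear in Figure~\ref{Fig}.

\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[scale=1.5]
\foreach \s in {0,1}{
\begin{scope}[xshift=\s*3.4cm]
\foreach \i in {0,...,7}{
  \draw[dotted] ({45*\i}:1)--({45*\i+45}:1);
  \node at ({45*\i}:1.22) {\small $\i$};}
\foreach \i in {0,2,4,6}{
  \draw[thick] ({45*(\i+\s)}:1)--({45*(\i+\s+3)}:1);
  \fill ({45*(\i+\s)}:1) circle (0.05);}
\foreach \i in {0,2}{
  \draw[thick,dashed] ({45*(\i+\s)}:1)--({45*(\i+\s+4)}:1);}
\end{scope}}
\end{tikzpicture}
\caption{The relevant edges of two fan extensions, for $n=8$ and $k=2$. On the
left $Y=\{0,2,4,6\}$, and on the right $Y=\{1,3,5,7\}$. The edges of $S$ are
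dashed. These two $2$-triangulations are adjacent in $G_{8,2}$.}\label{Fig}
\end{center}
\end{figure}

\begin{proposition}\label{Prop:Fan}
Every fan extension $T=T(Y,S)$ is a $k$-triangulation of $V$.
\end{proposition}

\begin{proof}
We may assume that $Y\neq V$, so $n\geq 2k+1$.

\medskip\noindent
\textbf{$T$ has enough edges.} Each $v\notin Y$ is reached by exactly $k$
points of $Y$, namely the last $k$ before it. Assign to $v$ these $k$ edges,
together with the $k$ edges $[v,v+j]$, $1\leq j\leq k$.

No edge is assigned twice. An edge of the first kind has only one end outside
$Y$. An edge of the second kind determines $v$ and $j$, since $n>2k$. If an
edge were of both kinds, then $y=v+j$ would be a point of $Y$ that reaches
$v$. Each of the arcs $(v,y)$ and $(y,v)$ would contain at most $k-1$ points
of $Y$, giving $|Y|\leq 2k-1$. Hence
\[
|T|\;\geq\; k(2|Y|-2k-1)+2k(n-|Y|)\;=\;k(2n-2k-1).
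\]

\medskip\noindent
\textbf{$T$ has no $k+1$ pairwise crossing edges.} Suppose that it does, and
list their endpoints in cyclic order as $x_0,\ldots,x_{2k+1}$, with indices
modulo $2k+2$. The crossing edges are $[x_{i-k-1},x_i]$. They are relevant, so
they lie in $S\cup\Phi(Y)$. Put
\[
I=\{i: x_i\notin Y\}.
\]
If $I$ were empty, each of the edges would have at least $k$ points of $Y$ on
either side. None would lie in $\Phi(Y)$, so all would lie in $S$, which is
impossible. Thus $I\neq\emptyset$.

Let $i\in I$. The edge $[x_{i-k-1},x_i]$ is not in $S$, so $x_{i-k-1}$ belongs
to $Y$ and reaches $x_i$. The arc $(x_{i-k-1},x_i)$ therefore has at most
$k-1$ points of $Y$. It contains the $k$ vertices $x_{i-k},\ldots,x_{i-1}$, so
one of them is outside $Y$. Let $\ell(i)$ be the largest
$\ell\in\{1,\ldots,k\}$ with $i-\ell\in I$. The $k-\ell(i)$ vertices $x_{i-j}$
with $\ell(i)<j\leq k$ are in $Y$, and consequently
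\begin{equation}\label{Eq:Arc}
\big|(x_{i-\ell(i)},x_i)\cap Y\big|\;\leq\;(k-1)-(k-\ell(i))\;=\;\ell(i)-1 .
\end{equation}

The map $i\mapsto i-\ell(i)$ sends the finite set $I$ to itself, so it has a
cycle $i_1,\ldots,i_p$. Along this cycle,
$\ell(i_1)+\cdots+\ell(i_p)=w(2k+2)$ for some integer $w\geq 1$. The
corresponding $p$ arcs, placed end to end, go around the polygon $w$ times.
Their endpoints are outside $Y$, so they cover each point of $Y$ exactly $w$
times. Summing~(\ref{Eq:Arc}) gives
\[
w|Y|\;\leq\; w(2k+2)-p .
\]
Since every $\ell(i_j)$ is at most $k$, we have $pk\geq w(2k+2)$, and so
$p>2w$. It follows that $|Y|<2k$, a contradiction.

\medskip\noindent
By Theorem~\ref{Thm:Known}(a), $T$ is a $k$-triangulation.
\end{proof}

The construction depends only on the cyclic order, and so it respects
rotations. This yields symmetric fan extensions.

\begin{corollary}\label{Cor:Sym}
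Let $q$ divide $n$, and let $s$ be an integer with $qs\in\{2k,2k+1\}$. Every
$q$-symmetric set $Y\subseteq V$ with $|Y|\geq qs$ has a $k$-triangulation $S$
for which $T(Y,S)$ is $q$-symmetric.
\end{corollary}

\begin{proof}
Let $Y_0\subseteq Y$ be a union of $s$ orbits of the rotation. The complete
graph on $Y_0$ is a $q$-symmetric $k$-triangulation of $Y_0$. Let $S$ be its
fan extension to $Y$, formed with $Y$ in the role of $V$. By
Proposition~\ref{Prop:Fan}, $S$ is a $k$-triangulation of $Y$. It is
$q$-symmetric, and hence so is $T(Y,S)$.
\end{proof}

\subsection{Interlacing Sets}

\begin{definition}
Two subsets $Y,Z$ of $V$ \textbf{interlace} if they are disjoint and there are
$4k$ vertices which, in cyclic order, belong alternately to $Y$ and to $Z$.
\end{definition}

\begin{proposition}\label{Prop:Disjoint}
If $Y$ and $Z$ interlace, then no two fan extensions $T(Y,S)$ and $T(Z,S')$
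have a relevant edge in common.
\end{proposition}

\begin{proof}
Every relevant edge of $T(Y,S)$ has an end in $Y$, and every relevant edge of
$T(Z,S')$ has an end in $Z$. A common relevant edge is therefore of the form
$[y,z]$ with $y\in Y$ and $z\in Z$. It lies in neither $S$ nor $S'$. Hence $y$
reaches $z$ with respect to $Y$, and $z$ reaches $y$ with respect to $Z$:
\[
|(y,z)\cap Y|\leq k-1,\qquad |(z,y)\cap Z|\leq k-1 .
\]
Read the points of $Y\cup Z$ in cyclic order, and count the consecutive pairs
that have one point in each set. On the way from $y$ to $z$, the point $y$
lies in at most one such pair, and each other point of $Y$ lies in at most
two. This gives at most $2k-1$ pairs. Likewise, there are at most $2k-1$ on
the way from $z$ to $y$. The total is at most $4k-2$, whereas interlacing sets
have at least $4k$ such pairs.
\end{proof}

\begin{corollary}\label{Cor:Clique}
For $n\geq 2k+3$, the clique number of $G_{n,k}$ is $r=\lfloor n/2k\rfloor$.
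\end{corollary}

\begin{proof}
The $r$ sets $\{j,j+r,\ldots,j+(2k-1)r\}$, $0\leq j<r$, interlace pairwise, so
their fan extensions form a clique. There is no larger clique, since each
$k$-triangulation uses at least $2k$ of the $n$ ears.
\end{proof}

\section{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Sym}}

It suffices to prove Theorem~\ref{Thm:Sym}. Throughout this section we put
\[
N=n/q,\qquad s=\lceil 2k/q\rceil ,
\]
so that $qs\in\{2k,2k+1\}$ by Observation~\ref{Obs:q}. For
Theorem~\ref{Thm:Main} alone, the reader may take $q=1$, $N=n$ and $s=2k$.

\subsection{Proof Outline}

We have to show that $\chi(G^q_{n,k})=\max(1,N-2s+2)$. The upper bound is
obtained by coloring each $k$-triangulation according to its ears.

For the lower bound, the results of Section~2 let us work with sets of
vertices in place of $k$-triangulations. We spread these sets over a sphere so
that sets at antipodal points alternate.

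\begin{lemma}\label{Lemma:Cover}
Let $N\geq 2s$. There is a sphere $\Sigma$ of dimension $N-2s$, centered at
the origin, and a cover of $\Sigma$ by open sets $U_A$, indexed by the subsets
$A\subseteq\{0,\ldots,N-1\}$ with $|A|\geq s$, with the following property. If
$x\in U_A$ and $-x\in U_B$, then $A$ and $B$ are disjoint, and there are
indices $i_1<\cdots<i_{2s}$ that alternate between $A$ and $B$.
\end{lemma}

We then apply the Lyusternik--Shnirel'man theorem (see~\cite{Mat}): if a
$d$-dimensional sphere is covered by $d+1$ open sets, then one of them
contains two antipodal points. This part of the argument follows B\'ar\'any's
proof~\cite{Barany} of the theorem of Lov\'asz. The alternation property of
the sphere is the classical one behind Gale's lemma~\cite{Gale} and
Schrijver's theorem~\cite{Schrijver}.

\subsection{Proof of Lemma~\ref{Lemma:Cover}}

Let $L$ be the space of vectors $x=(x_0,\ldots,x_{N-1})\in\mathbb{R}^N$ such
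that $\sum_i x_if(i)=0$ for every real polynomial $f$ of degree at most
$2s-2$. By the Vandermonde determinant, $\dim L=N-2s+1$. Let $\Sigma$ be the
unit sphere of $L$.

The nonzero coordinates of any $x\in\Sigma$ change sign at least $2s-1$ times.
Otherwise, by placing one root at each sign change, we would get a polynomial
$f$ of degree at most $2s-2$ with $x_if(i)>0$ whenever $x_i\neq 0$, contrary
to $x\in L$. Hence the continuous function
\[
\mu(x)=\max_{\sigma=\pm 1}\ \max_{i_1<\cdots<i_{2s}}\ \min_{1\leq j\leq 2s}\
\sigma(-1)^jx_{i_j}
\]
is positive on $\Sigma$. Let $\delta>0$ be its minimum. Then every
$x\in\Sigma$ has $2s$ coordinates of alternating signs, each of absolute value
at least $\delta$. Define
\[
U_A=\{x\in\Sigma:\ x_i>0\text{ for all }i\in A,\quad
x_i<\delta\text{ for all }i\notin A\}.
\]
These sets are open. They cover $\Sigma$, since $x\in U_A$ for
$A=\{i:x_i>0\}$, and this set has at least $s$ elements.

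Suppose that $x\in U_A$ and $-x\in U_B$. Then $x$ is positive on $A$ and
negative on $B$, so $A\cap B=\emptyset$. Every index with $x_i\geq\delta$ lies
in $A$, and every index with $x_i\leq-\delta$ lies in $B$. The $2s$
coordinates above therefore alternate between $A$ and $B$. \hfill$\Box$

\subsection{The Lower Bound}

The graph $G^q_{n,k}$ has a vertex, so we may assume that $N\geq 2s$. For
$A\subseteq\{0,\ldots,N-1\}$ with $|A|\geq s$, let
\[
Y_A=\{a+jN:\ a\in A,\ 0\leq j<q\}\subseteq V .
\]
Using Corollary~\ref{Cor:Sym}, fix a $q$-symmetric fan extension
$T_A=T(Y_A,S_A)$. By Proposition~\ref{Prop:Fan}, it is a vertex of
$G^q_{n,k}$.

Consider any coloring of the vertices of $G^q_{n,k}$ with $N-2s+1$ colors. For
each color $c$, let $W_c$ be the union of the sets $U_A$ for which $T_A$ has
color $c$. The $N-2s+1$ open sets $W_c$ cover $\Sigma$, so one of them
contains two antipodal points $x$ and $-x$. Thus $x\in U_A$ and $-x\in U_B$
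for some $A$ and $B$ such that $T_A$ and $T_B$ have the same color.

By Lemma~\ref{Lemma:Cover}, $A$ and $B$ are disjoint and contain an
alternating sequence of length $2s$. This length is even, so the $q$
translates of the sequence join into a sequence of length $2qs\geq 4k$ that
alternates between $Y_A$ and $Y_B$. Hence $Y_A$ and $Y_B$ interlace. By
Proposition~\ref{Prop:Disjoint}, $T_A$ and $T_B$ share no relevant edge. Each
has a relevant edge, so they are distinct and adjacent, and the coloring is
not proper. Therefore $\chi(G^q_{n,k})\geq N-2s+2$.

\subsection{The Upper Bound}

We apply Kneser's coloring to the ears, as is done for $k=1$ in~\cite{MPZZ}.
The ears fall into $N$ orbits $O_i=\{e_{i+jN}:0\leq j<q\}$, $0\leq i<N$, each
of size $q$. By Theorem~\ref{Thm:Known}(b), a $q$-symmetric $k$-triangulation
contains at least $s$ of these orbits.

If $N<2s$, any two vertices of $G^q_{n,k}$ share an orbit, and one color is
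enough. If $N\geq 2s$, let $i(T)$ be the least $i$ with $O_i\subseteq T$, and
give $T$ the color
\[
\min\big(i(T),\;N-2s+1\big)\in\{0,1,\ldots,N-2s+1\}.
\]
Two $k$-triangulations of color $i\leq N-2s$ share $O_i$. Two of the last
color each contain at least $s$ of the last $2s-1$ orbits, so they too share
an orbit. The coloring is proper and uses at most $N-2s+2$ colors.
Theorems~\ref{Thm:Sym} and~\ref{Thm:Main} follow. \hfill$\Box$

\section{The Size of the Blockers}

We now prove Theorem~\ref{Thm:Block}. The $n-2k$ ears $e_{2k},\ldots,e_{n-1}$
meet every $k$-triangulation. Indeed, by Theorem~\ref{Thm:Known}(b), a
$k$-triangulation avoiding them would contain all of $e_0,\ldots,e_{2k-1}$,
but $e_0,\ldots,e_k$ cross pairwise.

For the lower bound we pass to a smaller polygon while discarding forbidden
edges. Inductions of this kind are used by Keller and Perles~\cite{KP} for
perfect matchings and by Keller and Stein~\cite{KS} for triangulations. There,
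one or two vertices are removed at a time. Here the removal of one vertex may
force the removal of others, and we have to find a different forbidden edge
for each removed vertex.

\begin{lemma}\label{Lemma:Avoid}
Let $n\geq 2k+1$, and let $F$ be a set of at most $n-2k-1$ relevant edges.
Then some $k$-triangulation of $V$ contains no edge of $F$.
\end{lemma}

\begin{proof}
We use induction on $|F|$, for all $n$ simultaneously. The case $F=\emptyset$
is trivial, so fix an edge $[a,b]\in F$. Call a set $Y\subseteq V$ \emph{safe}
if $\Phi(Y)\cap F=\emptyset$.

Start with $Y=V\setminus\{a\}$. As long as $Y$ is not safe, choose $y\in Y$
that reaches some $v$ with $[y,v]\in F$, delete $y$ from $Y$, and
\emph{charge} the edge $[y,v]$. Let $Y_a$ be the safe set at which the process
stops. Define $Y_b$ in the same way, starting from $V\setminus\{b\}$. We
record three facts, the first two of which hold symmetrically for $Y_b$.

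\begin{enumerate}
\item \emph{No edge is charged twice, and $|Y_a|\geq 2k$.} Consider the first
moment at which an edge $[y,v]$ is about to be charged again, by deleting $y$.
At this moment $|Y|\geq n-1-|F|\geq 2k$. The earlier charge deleted $v$, at a
time when $v$ reached $y$. Since $Y$ only shrinks, both $(v,y)$ and $(y,v)$
now contain at most $k-1$ points of $Y$. As $v\notin Y$, we get
$|Y|\leq 2k-1$, a contradiction. Thus there are at most $|F|$ charges, and
$|Y_a|\geq 2k$.

\item \emph{$Y_a$ contains every safe set $Z\subseteq V\setminus\{a\}$.}
Suppose that $Z\subseteq Y$ at some stage. If $y\in Z$ reaches $v$ with
respect to $Y$, then it does so with respect to $Z$, and hence
$[y,v]\notin F$. So no point of $Z$ is ever deleted.

\item \emph{In at least one of the two processes, $[a,b]$ is not charged.}
Otherwise the first process deletes $b$ when it reaches $a$, and the second
deletes $a$ when it reaches $b$. Then $Y_a$ and $Y_b$ both avoid $a$ and $b$,
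and Fact~2 gives $Y_a=Y_b$. This set has at most $k-1$ points in each of the
arcs $(b,a)$ and $(a,b)$, contrary to Fact~1.
\end{enumerate}

By Fact~3, we may assume that $[a,b]$ is not charged in the first process. Put
$Y=Y_a$. The edge $[a,b]$ and the charged edges are $n-|Y|$ distinct edges of
$F$, each with an end outside $Y$. Hence $|Y|\geq n-|F|\geq 2k+1$, and the set
$F'$ of edges of $F$ with both ends in $Y$ satisfies
\[
|F'|\;\leq\;|F|-(n-|Y|)\;\leq\;|Y|-2k-1 .
\]
Since $Y$ is safe, every edge of $F'$ is relevant in $Y$. As $|F'|<|F|$, the
induction hypothesis gives a $k$-triangulation $S$ of $Y$ that avoids $F'$,
and hence avoids $F$.

By Proposition~\ref{Prop:Fan}, $T(Y,S)$ is a $k$-triangulation of $V$. Its
relevant edges lie in $S\cup\Phi(Y)$, and neither of these sets meets $F$.
\end{proof}

By Lemma~\ref{Lemma:Avoid}, a blocker has at least $n-2k$ edges, which proves
Theorem~\ref{Thm:Block}.

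\end{document}
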